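\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}

\newtheorem{fact}{Fact}
\newcommand\la{\lambda}
\newcommand\loss{\mathit{loss}}

\begin{document}
\mainmatter

\title{Retiring a hidden network: paths and trees that spare all edge-connectivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Retiring a hidden network}
\institute{}
\maketitle

\begin{abstract}
We study how much a communication network is weakened when the links of a
virtual network are withdrawn from it. We prove that any $q$ vertices of a
connected graph are joined by a tree whose deletion lowers the
edge-connectivity of \emph{every} pair of vertices by at most $q$. The bound
is best possible, and it extends to hypergraphs. The case $q=2$ is the local
form, conjectured by Mader, of the removable-path theorem of Okamura and Mader.

We then strengthen Menger's theorem. Between any two vertices of a
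$k$-edge-connected graph there is a maximum family of edge-disjoint paths such
that deleting \emph{any} $j$ of them leaves a $(k-2j)$-edge-connected graph.
All these trees and paths can be found in polynomial time.

Finally, we apply the results to a version of the wiretap game with many
rounds, in which a hidden route is never reused. For even $k$ we determine
exactly its largest value over all $k$-edge-connected networks.
\end{abstract}

\section{Introduction}

A physical network usually carries many virtual networks, each serving a few
of its nodes. The links of one virtual network may be unavailable to those that
come later, either because they are leased exclusively or because they are
no longer trusted after use. Every virtual network that is laid thus uses up
some of the redundancy that protects the others against wiretapping. The
operator does not know which nodes will need protection next, and so would
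like to spare all of them.

Aziz, Lachish, Paterson and Savani~\cite{ALPS} measure such protection by the
\emph{wiretap game}, in which a hider picks a connected spanning subgraph and
a wiretapper tries to hit it with one link. They solve this game, and they
propose two extensions among others: a hider who needs only a subset of the
nodes, and play over several rounds. We consider the two together.

For a hider who joins two nodes $x$ and $y$, the value of one round is
$1/\la(x,y)$, where the \emph{local edge-connectivity} $\la(x,y)$ is the
largest number of edge-disjoint $x$--$y$ paths. The difficulty of several
rounds is to control all these numbers as routes are removed. Short routes do
not help. Join $x$ to $y$ by $N$ long disjoint paths, and add $N-1$ edges that
string their middle edges into one path $P$. Then $P$ is the unique shortest
path between its ends, and deleting it lowers $\la(x,y)$ from $N$ to $0$.

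\paragraph{\bf Our results.}
We show that any two vertices of a connected graph are joined by a path whose
deletion lowers every local edge-connectivity by at most two. More generally,
any $q$ vertices are joined by a tree whose deletion lowers every local
edge-connectivity by at most $q$. The graph need only be connected, and the
bound is attained for every $q\ge2$.

A hider has to randomize, so one such path is not enough for her. We show
that the $\la(s,t)$ paths of Menger's theorem can be chosen so that, after any
$j$ of them are deleted, every pair $x,y$ still has connectivity at least
\[
\min\{\la(x,y)-2j,\ \la(s,t)-j\}.
\]
In particular, the hider has an optimal strategy in which every route lowers
the edge-connectivity of the network by at most two.

Finally, we consider $m\le\lceil k/2\rceil$ rounds on a $k$-edge-connected
network, where the wiretapper himself names the pair to be joined in each
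round. The hider can hold the expected number of successful taps to
$\sum_{i=0}^{m-1}1/(k-2i)$. For even $k$, there are networks on which she can
do no better.

\paragraph{\bf Related work.}
Okamura~\cite{Oka} and Mader~\cite{Mad85} proved that any two vertices of a
$k$-edge-connected graph are joined by a path whose deletion leaves a
$(k-2)$-edge-connected graph. Mader's version also keeps $k-1$ edge-disjoint
paths between the two ends. These theorems protect only the smallest local
edge-connectivity. To the best of our knowledge, the statement for all pairs
at once is a conjecture of Mader and has remained open. Kriesell~\cite{Kri}
surveys the area. Its classical starting point is Tutte's theorem on
non-separating paths and cycles~\cite{Tut}. Kawarabayashi et al.~\cite{KLRW}
treat the deletion of the edges of a path under vertex-connectivity, and Huck
and Okamura~\cite{HO} refute a different conjecture of Mader, on cycles
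through prescribed vertices.

When the hider needs all the nodes, Klein, Olver and Yeoh~\cite{KOY} find a
spanning tree whose deletion lowers the edge-connectivity $k$ by $o(k)$. The
strong thin tree theorem~\cite{Thin} improves this to $O(1)$. These results
need the whole graph to be highly connected, and we do not use them. The
one-round game for two nodes is due to Washburn and Wood~\cite{WW}.

Our proof uses two known tools. One is contraction along minimum cuts, as in
the work of Gomory and Hu~\cite{GH}. The other is splitting-off. Mader's
splitting-off theorem~\cite{Mad78} cannot in general eliminate a vertex of odd
degree. B\'erczi, Chandrasekaran, Kir\'aly and Kulkarni~\cite{BCKK} showed
that this obstacle disappears in hypergraphs; the form we need follows from
the reduction lemma of Chekuri and Korula~\cite{CK}. Our contribution is a
rooted statement about hypergraphs that survives both operations, together
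with a way to reuse it by replacing deleted edges with hyperedges.

\section{The wiretap game with terminals}

Graphs are finite and may have parallel edges. The game is given by a graph
$G=(V,E)$ and a set $T\subseteq V$ of \emph{terminals}. The hider picks a tree
that contains $T$ and the wiretapper simultaneously picks an edge. He gets
payoff one if his edge is in her tree, and zero otherwise. For $T=V$ this is
equivalent to the game of~\cite{ALPS}.

\begin{fact}[\cite{WW}]\label{fact:value}
For $T=\{s,t\}$ the value of the game is $1/\la(s,t)$. The uniform
distribution on any $\la(s,t)$ edge-disjoint $s$--$t$ paths is a minmax
strategy of the hider.
\end{fact}

Indeed, this distribution uses each edge with probability at most
$1/\la(s,t)$, and a uniformly random edge of a minimum $s$--$t$ cut hits every
route with at least that probability.

After a round, the edges of the hider's tree are \emph{retired}, that is,
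deleted from the graph. Vertices are never deleted.

\section{Overview of results}

We state the results for hypergraphs, since the proofs pass through
hypergraphs even when the input is a graph. A \emph{hypergraph} $H=(V,E)$ has
a finite family of edges, each a set of at least two vertices, and parallel
edges are allowed. A set $X\subseteq V$ \emph{splits} a set if it contains
some but not all of its elements. We write $\delta(X)$ for the set of edges
that $X$ splits, and put $d(X)=|\delta(X)|$ and $d(v)=d(\{v\})$. For distinct
$x,y$ let
\[
\la(x,y)=\min\{d(X)\mid x\in X,\ y\notin X\}.
\]
A \emph{path} is an alternating sequence of distinct vertices and distinct
edges, in which each edge contains the vertices before and after it. By
Menger's theorem, $\la(x,y)$ is the largest number of edge-disjoint $x$--$y$
paths. We identify paths, cycles and trees with their edge sets, and add the
hypergraph as a subscript where needed.

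\begin{definition}
The \emph{loss} of $F\subseteq E$ is
\[
\loss(F)=\max_{x\ne y}\bigl(\la_H(x,y)-\la_{H-F}(x,y)\bigr).
\]
We call $F$ \emph{removable} if $\loss(F)\le2$.
\end{definition}

Our first goal is a removable path. A natural plan is to take a minimum cut
$\delta(S)$ between two vertices, contract $S$, and find a path in the smaller
hypergraph. If this path enters $S$ by one edge and leaves by another, we must
join these two edges inside $S$, without using a third edge of the cut. After
contracting the complement of $S$, this becomes a problem at one vertex. The
next two definitions describe it.

\begin{definition}
A vertex $r$ is \emph{linked} if $\la(r,t)=d(r)$ for some vertex $t\ne r$.
\end{definition}

\begin{definition}
Let $e,f$ be distinct edges containing $r$. A set $W\subseteq E$ \emph{joins
$e$ and $f$ at $r$} if
\begin{enumerate}
\item the edges of $W$ that contain $r$ are exactly $e$ and $f$, and
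\item $W$ contains a sequence of edges from $e$ to $f$ in which any two
consecutive edges share a vertex other than $r$.
\end{enumerate}
An inclusion-minimal such set is a \emph{ring through $e$ and $f$ at $r$}.
\end{definition}

In a graph, a ring is a cycle. All our results rest on the following theorem.

\begin{theorem}\label{thm:ring}
Let $r$ be a linked vertex of a hypergraph, and let $e,f$ be distinct edges
containing $r$. Then there is a removable ring through $e$ and $f$ at $r$.
It can be found in polynomial time.
\end{theorem}

Theorem~\ref{thm:ring} is proved in Appendix~\ref{app:ring}. In outline,
contraction along minimum cuts reduces it to the case that
$\la(x,y)=\min\{d(x),d(y)\}$ for all pairs. We then split off a vertex $z\ne r$
of least degree and apply induction. The induction says nothing about $z$, but
almost every cut that is too small for $z$ would also be too small for a
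vertex of larger degree. The only exceptions are $\{z\}$ and $\{z,r\}$. A ring
has at most two edges at $z$, which settles the first. When the second is in
danger, we contract it instead of splitting off $z$.

Attaching a new linked vertex to the hypergraph gives the removable path.

\begin{theorem}\label{thm:path}
Let $s,t$ be distinct vertices in the same component of a hypergraph $H$.
Then there is an $s$--$t$ path $P$ such that
\[
\la_{H-P}(x,y)\ge\la_H(x,y)-2\quad\text{for all distinct }x,y,
\]
and $\la_{H-P}(s,t)=\la_H(s,t)-1$.
\end{theorem}

\begin{proof}
Let $H^+$ arise from $H$ by adding a vertex $r$ and the edges $e=\{r,s\}$ and
$f=\{r,t\}$. Then $\la_{H^+}(r,s)=2$, so $r$ is linked. Let $C$ be the ring
given by Theorem~\ref{thm:ring}. The set $C\setminus\{e,f\}$ contains an
$s$--$t$ path $P$, and $r$ is isolated in $H^+-C$. Hence, for distinct
$x,y\in V$,
\begin{equation}\label{eq:plus}
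\la_{H-P}(x,y)\ge\la_{H^+-C}(x,y)\ge\la_{H^+}(x,y)-2 .
\end{equation}
Now $\la_{H^+}(x,y)\ge\la_H(x,y)$ and $\la_{H^+}(s,t)=\la_H(s,t)+1$. Finally,
$P$ meets every $s$--$t$ cut, so $\la(s,t)$ drops by at least one. \qed
\end{proof}

Applying \eqref{eq:plus} to a graph with one edge $st$ deleted gives the
following.

\begin{corollary}
Every edge of a graph that is not a bridge lies in a removable cycle.
\end{corollary}

For $q$ terminals, $q-1$ applications of Theorem~\ref{thm:path} would give
loss $2(q-1)$. We do better by putting the tree built so far back into the
hypergraph as a single edge, and starting the next path with that edge.

\begin{theorem}\label{thm:tree}
For any $q\ge2$ vertices of a connected hypergraph there is a connected set of
edges that covers them and has loss at most $q$. In a graph it can be taken to
be a tree.
\end{theorem}

Theorem~\ref{thm:tree} is proved in Appendix~\ref{app:tree}. The bound is best
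possible. In $K_{2,N}$, with sides $\{x,y\}$ and $M$, take $q$ terminals in
$M$. A tree through them uses an edge at each of them, and so lowers
$\la(x,y)$ by at least $q$.

We now turn to mixed strategies. By Fact~\ref{fact:value}, the hider wants
$\la(s,t)$ edge-disjoint paths, any one of which may be the one retired.
Iterating Theorem~\ref{thm:path} gives that many paths, but it bounds the
loss of the $j$th path only by $2j$. Hyperedges help again. A removable cycle
can be replaced by two copies of its vertex set without lowering any local
edge-connectivity. If the cycle passes through $r$, then later rings at $r$
avoid the two copies by definition.

\begin{theorem}\label{thm:menger}
Let $s,t$ be distinct vertices of a graph $G$ and let $\ell=\la_G(s,t)$. There
are edge-disjoint $s$--$t$ paths $P_1,\dots,P_\ell$ such that, for every
$J\subseteq\{1,\dots,\ell\}$, the graph $G_J=G-\bigcup_{i\in J}P_i$ satisfies
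\[
\la_{G_J}(x,y)\ge\min\{\la_G(x,y)-2|J|,\ \ell-|J|\}
\quad\text{for all distinct }x,y.
\]
In particular, if $G$ is $k$-edge-connected then $G_J$ is
$(k-2|J|)$-edge-connected.
\end{theorem}

Theorem~\ref{thm:menger} is proved in Appendix~\ref{app:menger}. The proofs of
Theorems~\ref{thm:path}--\ref{thm:menger} call Theorem~\ref{thm:ring} at most
$|V|+|E|$ times, on hypergraphs of polynomial size. So they too give
polynomial-time algorithms.

\section{Games with many rounds}

First suppose that the hider only has to meet requests. Terminal sets
$T_1,T_2,\dots$, each of size at least two, arrive one at a time. Each must be
given a tree of unretired edges before the next is known.

\begin{corollary}\label{cor:online}
Let $n_i=|T_1|+\dots+|T_i|$ and $n_0=0$. Suppose that, for every $i$, any two
vertices of $T_i$ are joined by more than $n_{i-1}$ edge-disjoint paths in
$G$. Then the hider can meet all requests online, so that after round $i$
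every local edge-connectivity has dropped by at most $n_i$.
\end{corollary}

\begin{proof}
By induction, $T_i$ lies in one component of the graph that remains after
round $i-1$. Apply Theorem~\ref{thm:tree} to that component. \qed
\end{proof}

Disjoint terminal sets in the side $M$ of $K_{2,N}$ show that a total loss of
$n_i$ can be unavoidable, even when the requests are known in advance.

Now we add the wiretapper. The game $\Gamma_m(G)$ has $m$ rounds. In each
round he names two vertices. Then she picks a path between them and he
simultaneously picks an edge. The path is revealed and retired. His payoff is
the number of rounds in which his edge was on her path. She must be able to
supply a path in every round.

\begin{theorem}\label{thm:game}
Let $G$ be $k$-edge-connected and let $m\le\lceil k/2\rceil$. The hider has a
polynomial-time strategy in $\Gamma_m(G)$ that holds the expected payoff to
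\[
\frac1k+\frac1{k-2}+\dots+\frac1{k-2(m-1)} .
\]
For every even $k$ and every such $m$, there is a $k$-edge-connected graph on
which the wiretapper can secure this payoff.
\end{theorem}

\begin{proof}
In each round the hider picks uniformly one of the paths that
Theorem~\ref{thm:menger} gives in the current graph. After $i$ rounds the
graph is then $(k-2i)$-edge-connected. So round $i+1$ can be played, and the
tap succeeds in it with probability at most $1/(k-2i)$.

For the second claim, take a cycle of length $2^{m+1}$ and replace each edge
by a bundle of $k/2$ parallel edges. After $i$ rounds every bundle has lost at
most $i$ edges. The wiretapper maintains a set $B_i$ of $2^{m+1-i}$ bundles
that have lost exactly $i$, starting with all bundles.

In round $i+1$ he names two vertices such that each of the two arcs between
them contains half of $B_i$. He takes one bundle of $B_i$ from each arc, and
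taps uniformly one of their $k-2i$ remaining edges. The hider's path follows
one arc and uses one edge of each bundle on it. So he succeeds with
probability $1/(k-2i)$, and the half of $B_i$ on her arc serves as $B_{i+1}$.
\qed
\end{proof}

By Fact~\ref{fact:value}, the hider's strategy is optimal in each single round
on the current graph. Thus she keeps the network connected for later rounds
at no cost in the present one.

\section{Further research}

\paragraph{Optimal strategies that spare every pair.}
For a single path, Theorem~\ref{thm:menger} gives the bound of
Theorem~\ref{thm:path} for the pairs with $\la(x,y)\le\la(s,t)+1$. We have not
proved it for pairs of higher connectivity. Are there always $\la(s,t)$
edge-disjoint $s$--$t$ paths, each of them removable?

\paragraph{More terminals.}
Theorem~\ref{thm:tree} gives one tree, and Theorem~\ref{thm:game} treats only
pairs. For $q\ge3$ terminals, does the hider have an optimal or nearly optimal
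mixed strategy whose trees all have loss $O(q)$? It would also be interesting
to know the complexity of computing the value of $\Gamma_m(G)$ for a given
graph.

\appendix

\section{Appendix: Preliminaries}

The cut function of a hypergraph is symmetric and submodular, so
\begin{align}
d(X)+d(Y)&\ge d(X\cap Y)+d(X\cup Y),\label{eq:sub}\\
d(X)+d(Y)&\ge d(X\setminus Y)+d(Y\setminus X).\label{eq:pos}
\end{align}
The \emph{requirement} of $X$ is
\[
R(X)=\max\{\la(x,y)\mid x\in X,\ y\notin X\},\qquad R(\emptyset)=R(V)=0 .
\]
Thus $R(X)=R(V\setminus X)\le d(X)$. For $c\ge0$ we have
\begin{equation}\label{eq:loss}
\loss(F)\le c\quad\Longleftrightarrow\quad
d_{H-F}(X)\ge R(X)-c\ \text{ for all }X\subseteq V .
\end{equation}
Clearly $\loss(F)\le|F|$, and a subset of $F$ has loss at most $\loss(F)$.

The hypergraph $H/S$ arises by identifying the vertices of $S$ and discarding
the edges contained in $S$. The other edges keep their names. The cuts of
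$H/S$ are the cuts of $H$ that do not split $S$. So contraction does not lower
the connectivity of two vertices that remain distinct. With~\eqref{eq:loss},
this gives the following.

\begin{fact}\label{fact:contract}
Let $F\subseteq E$, and suppose that $F\cap E(H/S)$ has loss at most $c$ in
$H/S$. Then $d_{H-F}(X)\ge R_H(X)-c$ for every $X$ that does not split $S$.
\end{fact}

\begin{fact}\label{fact:ring}
No vertex lies in more than two edges of a ring. A ring whose edges all have
size two is a cycle.
\end{fact}

\begin{proof}
Take a shortest sequence from $e$ to $f$ as in the definition. By minimality
it contains every edge of the ring. If a vertex $v\ne r$ were in three of its
edges, two of them would not be consecutive, and the sequence could be
shortened. The vertex $r$ is only in $e$ and $f$. It follows that the vertices
shared by consecutive edges are distinct, which gives the second claim. \qed
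\end{proof}

The next fact is standard; see~\cite{Fra}.

\begin{fact}\label{fact:skew}
For all $X,S\subseteq V$, at least one of the following holds:
\begin{align}
R(X)+R(S)&\le R(X\cap S)+R(X\cup S),\label{eq:skew1}\\
R(X)+R(S)&\le R(X\setminus S)+R(S\setminus X).\label{eq:skew2}
\end{align}
\end{fact}

\begin{proof}
If $X$ or $S$ is $\emptyset$ or $V$, then \eqref{eq:skew1} is an equality.
Otherwise let $R(X)=\la(x,y)$ with $x\in X$, $y\notin X$. Replacing $S$ by its
complement exchanges the two inequalities, so we may assume $x\in S$. Let
$R(S)=\la(p,q)$ with $p\in S$, $q\notin S$.

Consider the four sets $X\cap S$, $X\setminus S$, $S\setminus X$ and
$V\setminus(X\cup S)$. One that contains $x$ or $y$ has requirement at least
$R(X)$, and one that contains $p$ or $q$ has requirement at least $R(S)$. If
$q\notin X$ we get \eqref{eq:skew1}, so let $q\in X$. If $y\in S$ we get
\eqref{eq:skew2}, so let $y\notin S$. If $p\in X$ we get \eqref{eq:skew1}, so
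let $p\notin X$. Now the right side of \eqref{eq:skew1} is at least $2R(X)$
and that of \eqref{eq:skew2} is at least $2R(S)$. One of these two numbers is
at least $R(X)+R(S)$. \qed
\end{proof}

\begin{lemma}[Splitting-off~\cite{BCKK,CK}]\label{lem:split}
For every vertex $z$ of $H$ one can find in polynomial time a partition of $E$
into \emph{groups} with the following properties.
\begin{enumerate}
\item In a group with more than one edge, every edge contains $z$.
\item Let $H^*$ be the hypergraph on $V\setminus\{z\}$ that has, for each
group, the union of its edges minus $z$ as an edge, unless this set has fewer
than two vertices. Then $\la_{H^*}(x,y)=\la_H(x,y)$ for all distinct
$x,y\ne z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a graph with a set of terminals, the \emph{element-connectivity} of two
terminals is the largest number of paths between them that share no edge and
no non-terminal. The reduction lemma of Chekuri and Korula~\cite{CK} states
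that, for any edge joining two non-terminals, either its deletion or its
contraction preserves the element-connectivities of all pairs of terminals.

Form a graph with terminal set $V\setminus\{z\}$ and one non-terminal for each
edge $g$ of $H$. Join this non-terminal to the vertices of $g\setminus\{z\}$,
and join any two non-terminals whose edges both contain $z$. The
element-connectivities of this graph are the numbers $\la_H(x,y)$, since a
step between two non-terminals corresponds to a passage through $z$.

Apply the reduction lemma, discarding loops, until no two non-terminals are
adjacent. Maximum flow computations decide each step. Every remaining
non-terminal stands for a set of edges of $H$, and these sets are the groups.
The element-connectivities of the final graph are the numbers
$\la_{H^*}(x,y)$. \qed
\end{proof}

\section{Appendix: Proof of Theorem~\ref{thm:ring}}\label{app:ring}

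We use induction on $|V|$. It suffices to find a removable set that joins $e$
and $f$ at $r$, since any ring inside it is removable. If $e$ and $f$ share a
vertex other than $r$, then $\{e,f\}$ is such a set. This covers $|V|=2$. From
here on assume that $e\cap f=\{r\}$, so $|V|\ge3$.

Call $S\subseteq V$ \emph{nontrivial} if $2\le|S|\le|V|-2$, and \emph{tight}
if $d(S)=R(S)$. The symbols $d$, $\la$ and $R$ without subscript refer to $H$.
In each case we construct a set $C$, write $d'$ for $d_{H-C}$, and show that
\begin{equation}\label{eq:goal}
d'(X)\ge R(X)-2\quad\text{for all }X\subseteq V .
\end{equation}

\subsection{There is a nontrivial tight set}

Let $S$ be such a set. By taking its complement if necessary, assume
$r\notin S$. Let $H_1=H/S$ and $H_2=H/(V\setminus S)$, with contracted
vertices $v_1$ and $v_2$. Both have fewer vertices than $H$.

In $H_1$ the vertex $r$ has the same degree as in $H$, so it is still linked.
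By induction there is a ring $C_1$ through $e$ and $f$ at $r$ that is
removable in $H_1$. Let $L=C_1\cap\delta(S)$ and $c=|L|$. The set $L$ consists
of the edges of $C_1$ that contain $v_1$, so $c\le2$ by Fact~\ref{fact:ring}.

We choose $C_2\subseteq E(H_2)$ with $C_2\cap\delta(S)=L$ and with loss at
most $c$ in $H_2$. If $c\le1$, take $C_2=L$. Suppose $c=2$. Since $S$ is
tight, $d(S)=\la(p,q)$ for some $p\in S$, $q\notin S$. Then
$\la_{H_2}(v_2,p)=d(S)=d_{H_2}(v_2)$, so $v_2$ is linked. By induction, take
for $C_2$ a ring at $v_2$ through the two edges of $L$ that is removable in
$H_2$.

Let $C=C_1\cup C_2$. The edges of $C_2\setminus L$ lie inside $S$, so only $e$
and $f$ contain $r$. If two consecutive edges of $C_1$ share $v_1$, then they
form $L$, and $C_2$ supplies a sequence between them through vertices of $S$.
Hence $C$ joins $e$ and $f$ at $r$ in $H$.

We have $C\cap E(H_i)=C_i$ for $i=1,2$. By Fact~\ref{fact:contract},
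\begin{align*}
d'(Y)&\ge R(Y)-2&&\text{if }Y\supseteq S\text{ or }Y\cap S=\emptyset,\\
d'(Y)&\ge R(Y)-c&&\text{if }Y\subseteq S.
\end{align*}
Also $d'(S)=d(S)-c=R(S)-c$. Let $X\subseteq V$. If \eqref{eq:skew1} holds,
then \eqref{eq:sub} gives
\begin{align*}
d'(X)&\ge d'(X\cap S)+d'(X\cup S)-d'(S)\\
&\ge\bigl(R(X\cap S)-c\bigr)+\bigl(R(X\cup S)-2\bigr)-\bigl(R(S)-c\bigr)
\ \ge\ R(X)-2 .
\end{align*}
If \eqref{eq:skew2} holds, the same computation applies with \eqref{eq:pos},
and with $S\setminus X$ and $X\setminus S$ in place of $X\cap S$ and
$X\cup S$. By Fact~\ref{fact:skew}, this proves \eqref{eq:goal}.

\subsection{There is no nontrivial tight set}

Every minimum cut between two vertices is tight, so one of its sides is now a
single vertex. Therefore
\begin{align}
\la(x,y)&=\min\{d(x),d(y)\}&&\text{for all distinct }x,y,\label{eq:min}\\
d(X)&\ge R(X)+1&&\text{for all nontrivial }X.\label{eq:slack}
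\end{align}
Let $z$ be a vertex of least degree in $V\setminus\{r\}$. Among such vertices,
choose one in $e\cup f$ if possible. Put $Z=\{r,z\}$.

Since $r$ is linked, some other vertex has degree at least $d(r)$. If that
vertex is $z$, then every vertex outside $Z$ has this property as well. So by
\eqref{eq:min} we can fix
\begin{equation}\label{eq:anchor}
t\notin Z\quad\text{with}\quad\la(r,t)=d(r).
\end{equation}
There are two cases.

\paragraph{\bf (a) $z\in e\cup f$, or $d(Z)\ge d(z)+2$.}
Split off $z$ by Lemma~\ref{lem:split}. By \eqref{eq:anchor} we have
$\la_{H^*}(r,t)=d(r)$, so at least $d(r)$ edges of $H^*$ contain $r$. Hence
the $d(r)$ edges of $H$ at $r$ lie in different groups, none of these groups
is discarded, and $r$ is linked in $H^*$. In particular, the groups of $e$ and
$f$ give distinct edges $e^*$ and $f^*$.

By induction there is a ring $C^*$ through $e^*$ and $f^*$ at $r$ that is
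removable in $H^*$. Let $W\subseteq E$ be the union of the groups that form
$C^*$. Its only edges at $r$ are $e$ and $f$, and any two edges in one group
share $z$. So $W$ joins $e$ and $f$ at $r$. Let $C\subseteq W$ be a ring.

We verify \eqref{eq:goal}. By symmetry assume $z\in X\ne V$. Suppose that
$X\setminus\{z\}$ splits an edge of $H^*$. Then $X$ splits a member of its
group. This is clear for a group of one edge. In a larger group, take a member
that has a vertex outside $X$; it also contains $z$. Consequently
\begin{equation}\label{eq:lift}
d'(X)\ge d_{H^*-C^*}(X\setminus\{z\})\ge\la(u,y)-2
\quad\text{for all }u\in X\setminus\{z\},\ y\notin X .
\end{equation}
It remains to show that $d'(X)\ge\la(z,y)-2$ for $y\notin X$.
\begin{itemize}
\item If $X$ contains a vertex $u\notin Z$, then $d(u)\ge d(z)$. So
$\la(u,y)\ge\la(z,y)$ by \eqref{eq:min}, and \eqref{eq:lift} applies.
\item If $X$ or $V\setminus X$ is a single vertex, then $d'(X)\ge d(X)-2$ by
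Fact~\ref{fact:ring}.
\item Otherwise $X=Z$, and $Z$ is nontrivial. At most two edges of $C$ contain
$z$, and exactly two contain $r$. If $d(Z)\ge d(z)+2$, then
$d'(Z)\ge d(Z)-4\ge d(z)-2$. If $z\in e\cup f$, then at most three edges of
$C$ meet $Z$, and \eqref{eq:slack} gives $d'(Z)\ge R(Z)+1-3$. Both bounds are
at least $\la(z,y)-2$.
\end{itemize}

\paragraph{\bf (b) $z\notin e\cup f$ and $d(Z)\le d(z)+1$.}
Pick $a\in e\setminus\{r\}$ and $b\in f\setminus\{r\}$. The vertices
$r,z,a,b$ are distinct, so $Z$ is nontrivial. By the choice of $z$ we have
$d(a)\ge d(z)+1$, and so $\la(z,a)=d(z)$.

Consider any $Y\supseteq Z$ with $a\notin Y$. If $Y=V\setminus\{a\}$ then
$d(Y)=d(a)\ge d(z)+1$. Otherwise $Y$ is nontrivial, and $d(Y)\ge d(z)+1$ by
\eqref{eq:slack}. It follows that $d(Z)=d(z)+1$, and that the contracted
vertex of $H/Z$ is linked. Moreover, \eqref{eq:slack} and \eqref{eq:anchor}
give $d(r)+1\le d(Z)$, so
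\begin{equation}\label{eq:low}
d(r)\le d(z)\le d(w)\quad\text{for all }w\ne r .
\end{equation}

By induction there is a ring $C$ through $e$ and $f$ at the contracted vertex
that is removable in $H/Z$. Only $e$ and $f$ meet $Z$, and they do not contain
$z$. So $C$ joins $e$ and $f$ at $r$ in $H$, and
\[
d'(z)=d(z),\qquad d'(Z)=d(Z)-2=d(z)-1 .
\]
By Fact~\ref{fact:contract}, \eqref{eq:goal} holds if $X$ does not split $Z$.
So by symmetry let $z\in X$ and $r\notin X$. If $X=V\setminus\{r\}$, then
$d'(X)=d(X)-2$ and we are done.

Otherwise pick $w\notin X\cup\{r\}$. By \eqref{eq:min} and \eqref{eq:low},
$\la(x,r)\le\la(x,w)$ for every $x\in X$. Hence $R(X)\le R(X\cup\{r\})$.
Applying \eqref{eq:sub} to $X$ and $Z$, we get
\[
d'(X)\ge d'(X\cup\{r\})+d'(z)-d'(Z)\ge\bigl(R(X\cup\{r\})-2\bigr)+1>R(X)-2 .
\]
This proves \eqref{eq:goal} and completes the induction.

\subsection{Running time}

A nontrivial tight set exists if and only if, for some four distinct vertices
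$p,p',q,q'$, a minimum cut between $\{p,p'\}$ and $\{q,q'\}$ has size
$\la(p,q)$. So maximum flow computations find such a set or show that there is
none. Lemma~\ref{lem:split} takes polynomial time, and a ring inside a given
set is found by breadth-first search. No recursive call has more vertices or
edges than $H$.

Let $N(n)$ be the largest total number of calls on an input with $n$ vertices.
Then $N(2)=1$. A call on $n\ge3$ vertices makes at most one call on $n-1$
vertices, or two calls on $n_1,n_2\ge3$ vertices with $n_1+n_2=n+2$. By
induction, $N(n)\le3n-7$ for $n\ge3$. \qed

\section{Appendix: Proof of Theorem~\ref{thm:tree}}\label{app:tree}

Let the vertices be $t_1,\dots,t_q$. For $j=2,\dots,q$ we construct a
connected edge set $F_j$ that covers $t_1,\dots,t_j$ and has loss at most $j$.
Theorem~\ref{thm:path} gives $F_2$.

Suppose we have $F_j$ with $j<q$, and let $U$ be the union of its edges. If
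$t_{j+1}\in U$, put $F_{j+1}=F_j$. Otherwise let $H'$ arise from $H-F_j$ by
adding a new vertex $a$ and the edge $h=U\cup\{a\}$. We claim that
\begin{equation}\label{eq:refund}
\la_{H'}(x,y)\ge\la_H(x,y)-j+1\quad\text{for all distinct }x,y\in V .
\end{equation}
Let $X\subseteq V\cup\{a\}$ separate $x$ from $y$. If $X$ does not split $U$,
then it splits no edge of $F_j$, so $d_{H'}(X)\ge\la_H(x,y)$. If $X$ splits
$U$, then it splits $h$, so
$d_{H'}(X)\ge\la_{H-F_j}(x,y)+1\ge\la_H(x,y)-j+1$. This proves the claim.

Follow a path of $H$ from $t_{j+1}$ to $U$ as far as its first edge that meets
$U$. None of the edges so far is contained in $U$, so none is in $F_j$. Thus
$a$ and $t_{j+1}$ are in the same component of $H'$.

Let $P$ be the path from $a$ to $t_{j+1}$ that Theorem~\ref{thm:path} gives in
$H'$. Its first edge is $h$, the only edge at $a$, and the rest of it leads
from a vertex of $U$ to $t_{j+1}$. So $F_{j+1}=F_j\cup(P\setminus\{h\})$ is
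connected and covers $t_1,\dots,t_{j+1}$. Apart from the isolated vertex $a$,
we have $H-F_{j+1}=H'-P$. By \eqref{eq:refund}, the loss of $F_{j+1}$ in $H$
is at most $(j-1)+2=j+1$.

In a graph, any spanning tree of $F_q$ has loss at most $q$. \qed

\section{Appendix: Proof of Theorem~\ref{thm:menger}}\label{app:menger}

Assume $\ell\ge1$. Let $G^+$ arise from $G=(V,E)$ by adding a vertex $r$,
parallel edges $e_1,\dots,e_\ell$ between $r$ and $s$, and parallel edges
$f_1,\dots,f_\ell$ between $r$ and $t$. Then
$\la_{G^+}(r,s)=2\ell=d_{G^+}(r)$.

We construct edge-disjoint cycles $C_1,\dots,C_\ell$ of $G^+$, where $C_i$
contains $e_i$ and $f_i$. Given $C_1,\dots,C_i$, let $H_i$ be the hypergraph
obtained from $G^+$ by replacing each $C_j$, $j\le i$, with two parallel edges
equal to its vertex set $V(C_j)$. Thus $H_0=G^+$. We maintain
\begin{equation}\label{eq:keep}
\la_{H_i}(x,y)\ge\la_{G^+}(x,y)
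\quad\text{for all distinct }x,y\in V\cup\{r\}.
\end{equation}

Suppose \eqref{eq:keep} holds for $H_{i-1}$. The degree of $r$ in $H_{i-1}$ is
still $2\ell$, so $r$ is linked. By Theorem~\ref{thm:ring} there is a ring
$C_i$ through $e_i$ and $f_i$ at $r$ that is removable in $H_{i-1}$. Every
replacement edge contains $r$, so $C_i$ uses none of them. By
Fact~\ref{fact:ring} it is a cycle of $G^+$, and it is edge-disjoint from the
earlier cycles.

Let $X$ separate $x$ from $y$. If $X$ does not split $V(C_i)$, then
$d_{H_i}(X)=d_{H_{i-1}}(X)$. If it does, then
\[
d_{H_i}(X)=d_{H_{i-1}-C_i}(X)+2\ge\la_{H_{i-1}}(x,y).
\]
So \eqref{eq:keep} holds for $H_i$.

Put $P_i=C_i\setminus\{e_i,f_i\}$. These are edge-disjoint $s$--$t$ paths of
$G$. Fix $J$, and let $X\subseteq V$ separate $x$ from $y$. If $X$ separates
$s$ from $t$, then each $P_i$ with $i\notin J$ crosses it, so
$d_{G_J}(X)\ge\ell-|J|$.

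Otherwise we may assume that $s,t\notin X$, so $X$ splits none of the edges
$e_i,f_i$. A cycle whose vertex set is split by $X$ has at least two edges in
the cut. Hence, for $i\notin J$, the path $P_i$ contributes at least as much to
$d_{G_J}(X)$ as the two copies of $V(C_i)$ contribute to $d_{H_\ell}(X)$. For
$i\in J$, the two copies contribute at most two. With \eqref{eq:keep}, we
conclude that
\[
d_{G_J}(X)\ge d_{H_\ell}(X)-2|J|\ge\la_{G^+}(x,y)-2|J|\ge\la_G(x,y)-2|J| .
\]
This proves the stated bound. If $G$ is $k$-edge-connected, then $\ell\ge k$,
so both terms of the minimum are at least $k-2|J|$. \qed

\end{document}
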